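\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}

\title[A second gap estimate for minimal Willmore hypersurfaces]
{A short proof of a second gap estimate for minimal Willmore hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge, Tan, Yan and Zhang showed that if a closed minimal Willmore hypersurface
$M^n\subset\mathbb{S}^{n+1}$ has a second fundamental form of constant squared
norm $S>n$, then $S\geqslant n+\frac{4n+9-\sqrt{4n^2+60n+81}}{2}$. We give a
short self-contained proof. It uses one $n\times n$ matrix of second derivatives
and completes one square at a maximum point of $\operatorname{tr}h^4$.
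\end{abstract}

\maketitle

\section{Introduction}

The Chern conjecture \cite{Chern,CDK} concerns closed minimal hypersurfaces $M^n$
of the unit sphere $\mathbb{S}^{n+1}$ with constant scalar curvature. The scalar
curvature equals $n(n-1)-S$, where $S$ is the squared norm of the second
fundamental form $h$, so the conjecture can be phrased in terms of $S$.

\vspace{2mm}
\noindent\textbf{Chern conjecture.}
\textit{In each dimension $n$, the constant values of $S$ attained by closed
minimal hypersurfaces of $\mathbb{S}^{n+1}$ form a discrete set.}
\vspace{2mm}

Simons \cite{Sim} showed that no such value lies in $(0,n)$. The value $n$ belongs
to the Clifford tori \cite{CDK,Lawson}, and the next known value, $2n$, to Cartan's
isoparametric hypersurfaces. This suggests the following statement.

\vspace{2mm}
\noindent\textbf{Second gap conjecture.}
\textit{If $S$ is constant and $S>n$, then $S\geqslant 2n$.}
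\vspace{2mm}

In 1983, Peng-Terng \cite{PT} found a gap of length $\frac{1}{12n}$ above $n$. It
was widened to $\frac n3$ by Yang-Cheng \cite{YC} and to $\frac{3n}{7}$ by Suh-Yang
\cite{SY}. Recently Li-Xu-Xu-Zhao \cite{LXXZ} reached $\frac{3n}{5}$.

More is known under conditions on the power sums $f_k=\operatorname{tr}h^k$. For
constant $f_3$, Yang-Cheng \cite{YC} obtained the gap $\frac{2n}{3}$, and
Cheng-Wei-Yamashiro \cite{CWY} proved $S>1.8252n-0.712898$ for $n\geqslant5$. When
$S$ is a positive constant, the case $f_3=0$ is that of Willmore hypersurfaces.
Deng-Gu-Wei \cite{DGW} classified these for $n=4$. For $n\geqslant5$,
Ge-Tan-Yan-Zhang \cite{GTYZ} established the following theorem, of which we give a
simpler proof. No restriction on the dimension is needed.

\begin{thm}\label{main}
Let $M^n$ be a closed minimal Willmore hypersurface of $\mathbb{S}^{n+1}$ whose
scalar curvature is constant. If $S>n$, then
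\[
S\geqslant n+\frac{4n+9-\sqrt{4n^2+60n+81}}{2}=2n-T(n),
\]
where
\[
T(n)=\frac{\sqrt{4n^2+60n+81}-2n-9}{2}
=3-\frac{18}{n}+\frac{135}{n^2}-\frac{2349}{2n^3}+\frac{44955}{4n^4}+O(n^{-5}).
\]
\end{thm}

The proof in \cite{GTYZ} quotes an estimate of Yang-Cheng for the symmetrization of
the four-tensor $\nabla^2h$. It then solves for two curvature terms at a suitable
point and analyses an inequality that is rational in $f_4$ and $S$. Later, Guan
\cite{Guan} and Ge-Tan-Yan-Zhang \cite{GTYZ2} proved the sharp bound
$S\geqslant2n$ for constant $f_3$, which implies Theorem \ref{main}. Their longer
arguments work with trace-free symmetric four-tensors and need an integral
Weitzenb\"ock estimate for a cubic polynomial in $h$.

Our proof needs neither of these two estimates. Its main step, Lemma \ref{square},
is that at a maximum point of $f_4$, in a principal frame,
\[
\sum_{i,j}(h_{iijj}+h_{jjii})^2\geqslant 6S(S-n)\qquad\text{if } n<S<4n.
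\]
This follows by expanding one square, whose coefficients are read off from
$\Delta f_4$. The right-hand side does not involve $f_4$, and the theorem follows
by a direct substitution.

\begin{rem}
Several ingredients are known, and we reprove them. The identity \eqref{PT} and the
splitting of $(h_{iijj})$ into symmetric and skew parts are due to Peng-Terng
\cite{PT}. Testing the symmetric part against products of $h$ and $h^2$ goes back
to Yang-Cheng \cite{YC}. For \eqref{A-2B} see \cite{CWY,GTYZ}. The bound on $f_4$ in
Lemma \ref{max} is from \cite{GTYZ}, and its form at a maximum point is in
\cite{GTYZ2}, where our constant $\mu$ also enters the cubic polynomial mentioned
above. Our contribution is Lemma \ref{square} and the shortcut it provides.
\end{rem}

The second theorem of \cite{GTYZ} is recovered along the way.

\begin{thm}\label{second}
Under the hypotheses of Theorem \ref{main}, if $f_4\geqslant3S$ or
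$f_4\geqslant\frac{3S^2}{2n}$ at some point, then $S\geqslant2n$.
\end{thm}

\section{Preliminaries}

Throughout, $M^n$ satisfies the hypotheses of Theorem \ref{main}, and indices run
from $1$ to $n$. With respect to a local unit normal and an orthonormal frame,
write $h_{ijk}=\nabla_kh_{ij}$, $h_{ijkl}=\nabla_l\nabla_kh_{ij}$, and so on. By the
Codazzi equation these are symmetric in their first three indices. The Gauss
equation and the Ricci formula read
\begin{align*}
R_{ijkl}&=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+h_{ik}h_{jl}-h_{il}h_{jk},\\
h_{ijkl}-h_{ijlk}&=\sum_m(h_{mj}R_{mikl}+h_{im}R_{mjkl}).
\end{align*}
We always differentiate first, and then evaluate at a point in a frame with
$h_{ij}=\lambda_i\delta_{ij}$. The formulas above give
\begin{equation}\label{comm}
h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j)
=\lambda_i(1-\lambda_j^2)-\lambda_j(1-\lambda_i^2).
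\end{equation}
They also give Simons' identity \cite{Sim} and, since $\Delta S=0$, its consequence:
\begin{equation}\label{Simons}
\Delta h_{ij}=(n-S)h_{ij},\qquad |\nabla h|^2=S(S-n).
\end{equation}

The Willmore condition says that $M^n$ is critical for $\int_M(S-nH^2)^{n/2}$, where
$H$ is the mean curvature (see \cite{Li}). A normal variation with speed $\varphi$
changes the shape operator at the rate $\nabla^2\varphi+\varphi(h^2+I)$. Since
$H=0$, $S$ is constant and $\operatorname{div}h=0$, the first variation is
\[
nS^{\frac n2-1}\int_M\big(\langle h,\nabla^2\varphi\rangle+f_3\varphi\big)
=nS^{\frac n2-1}\int_Mf_3\varphi .
\]
Hence $f_3=0$. As $f_1=0$ too, for every real $\mu$ the numbers
$p_j=1-\mu\lambda_j^2$ satisfy
\begin{equation}\label{norm}
\sum_j\lambda_jp_j=0,\qquad\text{and so}\qquad
\sum_{i,j}(\lambda_ip_j\pm\lambda_jp_i)^2=2S\sum_jp_j^2 .
\end{equation}

As usual, put
\[
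A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2 .
\]
The Peng-Terng identity \cite{PT} is
\begin{equation}\label{PT}
|\nabla^2h|^2=S(S-n)(S-2n-3)+3(A-2B).
\end{equation}
We recall its proof. Commuting derivatives twice gives
\begin{align*}
\Delta h_{ijk}=\nabla_k\Delta h_{ij}+\sum_{l,m}\big(&2h_{mjl}R_{mikl}+2h_{iml}R_{mjkl}
+h_{ijm}R_{mlkl}\\
&+h_{mj}\nabla_lR_{mikl}+h_{im}\nabla_lR_{mjkl}\big).
\end{align*}
We insert \eqref{Simons} and the Gauss equation. Because
$\sum_mh_{mmj}=\sum_m\lambda_mh_{mmj}=0$, the first two terms in the sum contribute
$2(2+\lambda_i\lambda_k+\lambda_j\lambda_k)h_{ijk}$. The third contributes
$(n-1-\lambda_k^2)h_{ijk}$. Since
$\sum_l\nabla_lR_{mikl}=(\lambda_i-\lambda_m)h_{mik}$, the last two contribute
$-(\lambda_i-\lambda_j)^2h_{ijk}$. Thus
$\langle\nabla h,\Delta\nabla h\rangle=(2n+3-S)|\nabla h|^2-3(A-2B)$, and \eqref{PT}
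follows from $\Delta|\nabla h|^2=0$.

\section{Proof of Theorem \ref{main}}

Consider the symmetric matrix
\[
v_{ij}=h_{iijj}+h_{jjii}.
\]

\begin{lem}\label{pointwise}
At every point of $M^n$,
\begin{gather}
\sum_{i,j}v_{ij}\lambda_i=-S(S-n),\qquad
\sum_{i,j}v_{ij}\lambda_i\lambda_j^2=-(A+2B),\label{moments}\\
A-2B=S(f_4-S),\label{A-2B}\\
|\nabla^2h|^2\geqslant\frac14\sum_{i,j}v_{ij}^2+\frac32S(f_4-2S+n).\label{split}
\end{gather}
\end{lem}

\begin{proof}
Differentiating the constants $f_1$, $S$ and $f_3$ twice in the $j$-th direction
gives
\[
\sum_ih_{iijj}=0,\qquad
\sum_i\lambda_ih_{iijj}=-\sum_{i,k}h_{ijk}^2,\qquad
\sum_i\lambda_i^2h_{iijj}=-2\sum_{i,k}\lambda_ih_{ijk}^2 .
\]
The first two equations and \eqref{Simons} yield the first formula in
\eqref{moments}. The last two yield
\[
\sum_{i,j}h_{iijj}\lambda_i\lambda_j^2=-A,\qquad
\sum_{i,j}h_{jjii}\lambda_i\lambda_j^2=-2B .
\]
Their sum is the second formula in \eqref{moments}. By \eqref{comm} and $f_1=f_3=0$,
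their difference is $2B-A=S\sum_j\lambda_j^2(1-\lambda_j^2)$, which is \eqref{A-2B}.

For $i\neq j$ we have $h_{iijj}=h_{ijij}=h_{jiij}$. Therefore
\[
|\nabla^2h|^2\geqslant\sum_ih_{iiii}^2+3\sum_{i\neq j}h_{iijj}^2
\geqslant\frac14\sum_{i,j}v_{ij}^2+\frac34\sum_{i,j}(h_{iijj}-h_{jjii})^2 .
\]
By \eqref{comm} and \eqref{norm} with $\mu=1$, the last sum equals
$2S(n-2S+f_4)$.
\end{proof}

The function $f_4$ does not depend on the choice of normal. Since $M^n$ is closed,
it attains its maximum at some point $x_0$.

\begin{lem}\label{max}
At $x_0$ we have $0\leqslant5(A+2B)\leqslant3S^2-(4n-S)f_4$.
\end{lem}

\begin{proof}
The symmetry of $h_{ijk}$ gives
$3(A+2B)=\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k)^2h_{ijk}^2\geqslant0$. By
\eqref{Simons}, $\Delta f_4=4(n-S)f_4+8A+4B$. Writing $8A+4B=5(A+2B)+3(A-2B)$ and
using \eqref{A-2B}, we get at $x_0$
\[
0\geqslant\Delta f_4=5(A+2B)+(4n-S)f_4-3S^2 .\qedhere
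\]
\end{proof}

\begin{lem}\label{square}
If $S<4n$, then $\sum_{i,j}v_{ij}^2\geqslant6S(S-n)$ at $x_0$.
\end{lem}

\begin{proof}
Take $\mu=\frac{4n-S}{3S}>0$ and $p_j=1-\mu\lambda_j^2$. With this choice,
$\sum_jp_j=\frac{S-n}{3}$, and Lemma \ref{max} says that
$3S\sum_j\lambda_j^2p_j\geqslant5(A+2B)$. Since $p_j^2=p_j-\mu\lambda_j^2p_j$, it
follows that
\[
3S\sum_jp_j^2\leqslant S(S-n)-5\mu(A+2B).
\]
On the other hand, \eqref{moments} gives
\[
\sum_{i,j}v_{ij}\lambda_ip_j=-S(S-n)+\mu(A+2B).
\]
Using \eqref{norm} to expand the square, we obtain
\begin{align*}
0&\leqslant\sum_{i,j}\big(v_{ij}+3\lambda_ip_j+3\lambda_jp_i\big)^2
=\sum_{i,j}v_{ij}^2+12\sum_{i,j}v_{ij}\lambda_ip_j+18S\sum_jp_j^2\\
&\leqslant\sum_{i,j}v_{ij}^2-6S(S-n)-18\mu(A+2B).
\end{align*}
As $A+2B\geqslant0$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Since $T(n)>0$, we may assume $S<2n$. At $x_0$, Lemma \ref{square} and \eqref{split}
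give $|\nabla^2h|^2\geqslant\frac32S(f_4-S)$. By \eqref{PT} and \eqref{A-2B}, this is
the first inequality in
\[
(S-n)(2n+3-S)\leqslant\frac32(f_4-S)\leqslant\frac{6S(S-n)}{4n-S}.
\]
The second is the bound $f_4\leqslant\frac{3S^2}{4n-S}$ from Lemma \ref{max}.
Cancelling $S-n>0$, we arrive at
\[
(2n+3-S)(4n-S)\leqslant6S .
\]
For $y=2n-S$ this reads $y^2+(2n+9)y-6n\leqslant0$. The positive root of this
quadratic is $T(n)$, so $S\geqslant2n-T(n)$. The expansion of $T=T(n)$ is obtained
by iterating $T=3-\frac{T(T+9)}{2n}$.
\end{proof}

\section{Proof of Theorem \ref{second}}

\begin{proof}
If $S<2n$, then Lemma \ref{max} gives
\[
\max_Mf_4\leqslant\frac{3S^2}{4n-S}<\frac{3S^2}{2n}<3S,
\]
so neither condition can hold at any point.
\end{proof}

\end{document}
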